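# Rigorous phase diagram of a symmetric blockade structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\mathbb Z_2$-symmetric blockade Hamiltonian whose phase diagram Mögerle *et al.* recently computed on thin cylinders. Earlier theorems on such models require an unspecified weak Rabi drive $\Omega$. We treat the two-dimensional lattice at arbitrary drive. For every finite blockade strength $U$, we prove that the model is in a gapped toric code phase below an explicit drive $\Omega_-$, that charges are linearly confined above an explicit drive $\Omega_+$, and that the gap of the symmetric sector closes in between. The charge gap stays open for every $\Omega>0$ and obeys an explicit lower bound of the optimal order $\Omega^{12}$. The two thresholds differ by a relative amount $O(U/\Delta)$, where $\Delta$ is the detuning. This determines the weak-blockade phase boundary exactly in terms of the critical point of the kagome transverse-field Ising model, and corrects the coefficient fitted on cylinders.

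## I. Introduction

The solvable models of topological order, such as the toric code [1], rely on many-body interactions. Rydberg arrays offer only a two-body blockade and a coherent drive, and the evidence for spin liquids in this setting is mostly numerical [2]. Exact local symmetries make an analytical treatment possible [3]. Maier, Büchler and Lang built such symmetries into a blockade graph and proved toric code order [4], and the construction extends to general quantum doubles [5]. Fell *et al.* then proved a gap between the symmetry sectors [6]. These theorems hold for sufficiently small drive and give no value for the threshold.

Mögerle *et al.* [7] went beyond weak drive with DMRG simulations of a reduced model, on cylinders of circumference at most four. They found one continuous transition, at which the gap of the symmetric sector closes while the charge gap stays open. Perturbation theory indicates that charges are confined at strong drive. For weak blockade they argued that $\Omega_c^2=g_cU\Delta$, and fitted $g_c=0.1915(4)$ at circumference two.

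In this work, we prove most of this picture in the thermodynamic limit and determine $g_c$. The obstacle is that the blockade is repulsive, so the model does not obey the correlation inequalities of a ferromagnet. We show that it can nevertheless be bounded from both sides by ferromagnetic quantum Ising models. Two maximum principles for the ground state supply further bounds that survive at strong blockade. The proofs use Wegner's duality [8], random-cluster representations [9] and disagreement percolation [10, 11]. We do not prove that the transition is unique or continuous inside the window $[\Omega_-,\Omega_+]$.

## II. Model

### A. Blockade Hamiltonian

We consider the model simulated in Ref. [7] on a honeycomb torus of $L\times L$ unit cells. A site $s$ is either empty, $|0\rangle$, or occupied in one of four states $|1\rangle,\dots,|4\rangle$. Let $e_s=|0\rangle\langle0|_s$ and $n_s=1-e_s$. The operators
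$$Q^x=\mathrm{diag}(1,1,-1,-1),\quad Q^y=\mathrm{diag}(1,-1,-1,1),\quad Q^z=\mathrm{diag}(1,-1,1,-1)$$
act on the occupied states and annihilate $|0\rangle$. With $\alpha$ the direction of a link, the Hamiltonian is
$$H=\Delta\sum_se_s+\frac U2\sum_{\langle s,s'\rangle_\alpha}\big(n_sn_{s'}-Q_s^\alpha Q_{s'}^\alpha\big)-\Omega\sum_{s,i}\big(|i\rangle\langle0|_s+\mathrm{h.c.}\big).\tag{1}$$
We take $\Delta,U,\Omega>0$ and write $h=U/2$. The sign of the drive has been reversed with the unitary $\prod_s(-1)^{e_s}$.

### B. Symmetry sectors and dual representation

Let $C^x=(12)(34)$, $C^y=(14)(23)$ and $C^z=(13)(24)$ permute the occupied states. For any closed loop, $H$ commutes with $\prod_sC_s^{\alpha_s}$, where $\alpha_s$ is the link at $s$ that is not on the loop [7]. The loop around a plaquette $p$ gives the local symmetry $U_p$, and $U_p=-1$ is a *charge*.

The links $l$ are the vertices of a kagome lattice, with one triangle for each site. In the joint eigenbasis of the $C_s^\alpha$, assign the eigenvalue of $C_s^\alpha$ to the kagome bond that joins the other two links at $s$. These signs multiply to $+1$ on each triangle, and a symmetry sector fixes their product on every cycle. They can therefore be written as $\eta_{ll'}\tau_l\tau_{l'}$. Here $\eta$ is a fixed representative of the sector, and the spins $\tau_l=\pm1$ are unique up to a global flip.

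Call $s$ *aligned* if its three signs are $+1$. The indicator of this event is
$$\Pi_s^\eta=\tfrac14\Big(1+\sum_{ll'\in s}\eta_{ll'}\tau_l\tau_{l'}\Big).$$
An empty site is aligned. The drive couples it, with amplitude $2\Omega$, only to the aligned occupied state $\frac12\sum_i|i\rangle$. Call $l=\langle s,s'\rangle$ *active* if both its ends are occupied. Then $Q_s^\alpha Q^\alpha_{s'}$ flips $\tau_l$ if $l$ is active and vanishes otherwise. In the sector $\eta$, the Hamiltonian is thus the flip-even part of
$$H_\eta=\Delta\sum_se_s+h\sum_{l=\langle s,s'\rangle}n_sn_{s'}(1-\tau_l^x)-2\Omega\sum_s\Pi_s^\eta\sigma_s^x .\tag{2}$$
The operator $\sigma^x_s$ flips $e_s$, and only configurations $(e,\tau)$ whose empty sites are aligned are allowed.

By the Perron–Frobenius theorem, $H_\eta$ has a unique positive ground state $\psi_\eta$. This state is even, and we denote its energy by $E_\eta$. The ground state of $H$ lies in the sector $\eta=1$, whose internal gap we call $\Delta_s$. Four sectors, including $\eta=1$, contain no charges, and we call them *neutral*. We write $\Delta_c(d)=E_\eta-E_1$ for a sector with exactly two charges at distance $d$. For $\eta=1$, the operator $\tau_l\tau_{l'}$ is an open string of $C$'s that creates fluxes at $l$ and $l'$.

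### C. Relation to the transverse-field Ising model

Our reference system is the kagome model
$$H^I_\eta(J,h)=-J\sum_{\langle ll'\rangle}\eta_{ll'}\tau_l\tau_{l'}-h\sum_l\tau_l^x=-4J\sum_s\Pi^\eta_s-h\sum_l\tau^x_l+\text{const}.$$
Let $\epsilon_\eta(J,h)$ be its ground state energy relative to $\eta=1$. Let $|+\rangle$ be the all-plus configuration and $|o\rangle$ the sum of all spin configurations. Define $\gamma^I(J,h)$ as the exponential decay rate in $T$ of
$$\max_l\frac{\langle o|\tau_le^{-TH_1^I}|+\rangle}{\langle o|e^{-TH_1^I}|+\rangle}.\tag{3}$$
Finally, set $r=J/h$ and let $m(r)^2=\inf_{l,l'}\langle\tau_l\tau_{l'}\rangle$ in the infinite-volume ground state with free boundary conditions.

**Lemma 1.** *There is a critical ratio $r_c\in(0,1]$ with the following properties.*

*(i) For each $r_0<r_c$ there is $c>0$ such that $\gamma^I\ge ch$ for all $r\le r_0$ and all large $L$.*

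*(ii) For $r>r_c$ one has $m(r)>0$. For two charges at distance $d$,*
$$\liminf_{L\to\infty}\epsilon_\eta(J,h)\ge2d\int_0^Jm(J'/h)^4\,dJ'.$$

Appendix A derives this lemma by adapting known arguments. We set $g=r_c/2$.

## III. Analytical results

### A. Ground state properties and topological phase transition

Define
$$\Omega_+^2=gU(\Delta+4gU),\qquad \Omega_-^2=\max\Big\{gU(\Delta-3U-4gU),\ \frac{U\Delta^2}{100\,(U+2\Delta)}\Big\}.\tag{4}$$

**Theorem.** *The following hold for all $\Delta,U>0$.*

*(a) Let $0<\Omega<\Omega_-$. For large $L$, the four lowest levels of $H$ are split by $O(L^{-\infty})$ and separated from the rest by a gap independent of $L$. They span the image of the toric code ground space under a quasi-local unitary. The energy $\Delta_c(d)$ is bounded uniformly in $d$ and $L$.*

*(b) Let $\Omega>\Omega_+$. There are $\sigma,c>0$ such that $\liminf_L\Delta_c(d)\ge\sigma d$ for all $d$, and $\liminf_L\langle\tau_l\tau_{l'}\rangle\ge c$ for all $l,l'$. Thus charges are confined and fluxes are condensed.*

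*(c) There are sequences $L_k\to\infty$ and $\Omega_k\to\Omega_*\in[\Omega_-,\Omega_+]$ along which $\Delta_s\to0$.*

*(d) For every $\Omega>0$ and $L\ge3$, a sector that contains $k$ pairwise non-adjacent charges satisfies $E_\eta-E_1\ge k\lambda$, where*
$$\lambda=\frac{6a^2b^6}{(a+b)^7},\qquad a=\frac{\sqrt{\Delta^2+16\Omega^2}+\Delta}2,\qquad b=\frac{\sqrt{\Delta^2+4\Omega^2}-\Delta}2.\tag{5}$$

We begin with (b). For a detuning $\delta>0$ put
$$b_\delta=\tfrac12\big(\sqrt{\delta^2+16\Omega^2}-\delta\big),\qquad a_\delta=b_\delta+\delta ,$$
so that $a_\delta b_\delta=4\Omega^2$. Appendix B proves the following comparison.

**Proposition 1.** *For all parameters and all sectors, $E_\eta-E_1\ge\epsilon_\eta(b_\Delta/4,h)$. The ground state correlation $\langle\tau_l\tau_{l'}\rangle$ is at least that of $H_1^I(b_\Delta/4,h)$.*

This Ising model has $r>r_c$ exactly when $b_\Delta>4gU$, which is equivalent to $\Omega>\Omega_+$. Lemma 1(ii) now gives (b).

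### B. Excitations in the symmetric sector

Appendix C proves two bounds on the gap inside a sector.

**Proposition 2.** *Let $\delta=\Delta-3U>0$ and $q=a_\delta/(a_\delta+b_\delta)$. For every $\eta$, the gap of $H_\eta$ is at least $\gamma^I(b_\delta/4,\,q^2h)$.*

**Proposition 3.** *For $\Omega^2\le U\Delta^2/[100(U+2\Delta)]$, the gap of $H_\eta$ is at least a positive constant that depends only on $U$ and $\Delta$.*

The Ising model in Proposition 2 has $r<r_c$ when $b_\delta/q^2<\kappa:=4gU$. With $z=b_\delta/\delta\le4\Omega^2/\delta^2$,
$$\frac{b_\delta}{q^2}=\frac{4\Omega^2}{\delta}\,\frac{(1+2z)^2}{(1+z)^3}\le\frac{4\Omega^2}\delta(1+z).$$
If $4\Omega^2<\kappa(\delta-\kappa)$, the right side is below $\kappa(1-\kappa/\delta)(1+\kappa/\delta)<\kappa$. This condition is the first entry in Eq. (4). Moreover $q\ge1/2$, and at $\Omega=0$ every sector has a gap of at least $\min(\Delta,U)$. Hence, for $\Omega<\Omega_-$, all sectors are gapped along the whole path $[0,\Omega]$, uniformly in large $L$.

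**Lemma 2.** *Suppose that $\Delta_s\ge\gamma>0$ on $[0,\Omega]$. Then a sector with $n$ charges satisfies $0\le E_\eta-E_1\le Cn+O(L^{-\infty})$, with constants independent of $L$ and $\eta$.*

*Proof.* Let $V$ be the quasi-adiabatic continuation from $0$ to $\Omega$ with filter parameter $\gamma$ [12]. We use three of its properties.

- Its generator is a time integral of the Heisenberg-evolved $\partial_\Omega H$, so $V$ preserves every sector.
- It maps $\psi_\eta(0)$ to $\psi_\eta(\Omega)$ in each sector whose gap is at least $\gamma$ along the path.
- For a local operator $O$, the operator $V^\dagger OV$ is supported within distance $\rho$ of $O$ up to an error $O(\rho^{-\infty})$, uniformly in $L$.

The variational principle gives
$$E_\eta-E_1\le\langle\psi_\eta(0)|V^\dagger HV|\psi_\eta(0)\rangle-\langle\psi_1(0)|V^\dagger HV|\psi_1(0)\rangle .$$
The $\psi_\eta(0)$ are toric code eigenstates. Each is obtained from $\psi_1(0)$ by strings of $Q$'s on the dual lattice, which end at the charges or wind around the torus. Contractible closed strings act trivially, so the strings can be moved off any disc that contains no charge. The two states therefore agree on such discs. A term of $H$ at distance $\rho$ from the nearest charge contributes $O(\min(\rho,L)^{-\infty})$, and summing over terms proves the claim. ∎

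*Proof of (a).* Choose $\gamma$ below the gaps of all sectors on $[0,\Omega]$. Then $V$ maps the toric code ground space onto the span of the four neutral ground states. Lemma 2 bounds their splitting, and it bounds $\Delta_c(d)$. Every other neutral level lies at least $\gamma$ above $E_1$. By (d), every charged level lies at least $\lambda$ above $E_1$. ∎

*Proof of (c).* Fix $\Omega_1>\Omega_+$. Suppose that $\min_{[0,\Omega_1]}\Delta_s$ stayed bounded away from zero along a sequence of sizes. Lemma 2 would then bound $\Delta_c(d)$ at $\Omega_1$ uniformly in $d$, contradicting (b). So this minimum tends to zero. Let $\Omega_1\downarrow\Omega_+$ and choose a convergent diagonal sequence of minimizers. Its limit is at least $\Omega_-$, by the uniform gaps established above. ∎

### C. Charge gap

We now prove (d). Fell *et al.* [6] observed that a state with a charge at $p$ has no weight on configurations in which $p$ is completely empty, because $U_p$ fixes them. We combine this observation with a pointwise bound on the ground state that holds at every drive.

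Work in the basis of Eq. (1), with ground state $\psi>0$. Fix a site $s$. As functions of the other sites, let $u$ be $\psi$ with $s$ empty, and let $v_i$ be $\psi$ with $s$ in state $i$. Let $H'$ collect the terms of $H-E_1$ that do not involve $s$. The eigenvalue equation reads
$$H'u=-\Delta u+\Omega\sum_iv_i,\qquad H'v_i=-W_iv_i+\Omega u,$$
where $W_i\ge0$ is the blockade energy on the links of $s$.

Let $v$ be the sum of $j$ of the functions $v_i$, and let $R=\max v/u$. The function $Ru-v$ is nonnegative and vanishes at the maximizer. The off-diagonal entries of $H'$ are nonpositive, so at that point
$$0\ge H'(Ru-v)\ge(\Omega R^2-\Delta R-j\Omega)\,u .$$
Thus $\Omega R\le\frac12\big(\Delta+\sqrt{\Delta^2+4j\Omega^2}\big)$. The cases $j=1$ and $j=4$ give
$$\Omega\,u/v_i\ge b,\qquad \Omega\sum_iv_i/u\le a.\tag{6}$$

Consider the Markov process $X_t$ with generator $-\psi^{-1}(H-E_1)\psi$. It makes a single-site move $x\to y$ at rate $\Omega\psi(y)/\psi(x)$. By Eq. (6), every site empties at rate at least $b$ and refills at rate at most $a$. We can therefore couple $X_t$ to independent two-state chains with exactly these rates, so that each site that is empty in the chains is also empty in $X_t$.

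Let $\phi$ be an eigenstate of energy $E$ with $k$ non-adjacent charges, and put $f=\phi/\psi$. Let $t_*$ be the first time at which one of these $k$ plaquettes is completely empty. The process $e^{(E-E_1)t}f(X_t)$ is a martingale and vanishes at $t_*$. Hence
$$|f(x)|\le e^{(E-E_1)t}\,\|f\|_\infty\,\mathbb P_x(t_*>t).$$
The plaquettes share no sites, so the coupling gives $\mathbb P_x(t_*>t)\le Ce^{-k\lambda_0t}$. Here $\lambda_0$ is the decay rate of six independent chains that are killed when all are empty. It follows that $E-E_1\ge k\lambda_0$.

The number of empty sites among the six is a birth–death chain with stationary weights $\pi_j=\binom6j\rho^j$, where $\rho=b/a\le1/2$. The time $1/\lambda_0$ is at most the largest mean killing time, so
$$\frac1{\lambda_0}\le\sum_{j=0}^5\frac{\pi_0+\dots+\pi_j}{(6-j)\,b\,\pi_j}\le\frac{(1+\rho)^6}{6b\rho^5}\sum_{j=0}^5\frac{\rho^j}{\binom5j}\le\frac{(1+\rho)^7}{6b\rho^5}=\frac1\lambda .$$
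This proves (d). ∎

The bound does not depend on $U$, and it holds at the point where $\Delta_s$ closes. At weak drive $\lambda\simeq6\Omega^{12}/\Delta^{11}$, which is the order found by perturbation theory at fixed $U$ [7].

### D. Phase diagram in the $\Omega$–$U$ plane

Any boundary $\Omega_c$ of the topological or the confined phase lies in $[\Omega_-,\Omega_+]$. Equation (4) therefore gives
$$\Omega_c^2=\frac{r_c}2\,U\Delta\,\big[1+O(U/\Delta)\big].\tag{7}$$
In particular, an intermediate phase could occupy at most a relative width $O(U/\Delta)$.

The theorem does not use the numerical value of $r_c$. The Monte Carlo estimate of Blöte and Deng is $1/r_c=2.95265(4)$ [13]. It gives $g=0.16934$ and the following windows.

| $U/\Delta$ | 0.002 | 0.02 | 0.2 | 2 |
|---|---|---|---|---|
| $\Omega_-/\Delta$ | 0.01833 | 0.0560 | 0.094 | 0.070 |
| $\Omega_+/\Delta$ | 0.01842 | 0.0586 | 0.197 | 0.894 |

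The last window contains the iDMRG value $0.40$ [7]. The cylinder fit $g_c=0.1915(4)$ exceeds $g$ by 13%, and for $U<0.19\Delta$ the fitted curve lies inside the confined phase of the two-dimensional system. For $U\to\infty$, the threshold $\Omega_-$ tends to $\Delta/10$.

The comparison also shows how to enlarge the gap at a given weak drive. Fix $0<g'<g$ and choose $U=\Omega^2/(g'\Delta)$. As $\Omega\to0$, both reference models have $r\to2g'<r_c$. Proposition 2 bounds the gap inside each sector below by a multiple of $U$. Proposition 1 does the same for the charge gap, if we apply Eq. (A2) to one charged hexagon and bound its correlations below by those of an isolated hexagon. The full gap of the toric code phase is then at least $c\,\Omega^2/\Delta$, instead of order $\Omega^{12}/\Delta^{11}$.

## IV. Summary and Conclusion

For every finite blockade strength, we have established a gapped toric code phase, a confined phase with condensed fluxes, and a closing of the symmetric gap between them. The charge gap is open at every nonzero drive. These results hold in the two-dimensional thermodynamic limit with explicit thresholds, and the thresholds coincide asymptotically for weak blockade.

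Some findings of Ref. [7] remain numerical. At fixed $U$ we have not shown that the transition is unique or continuous, or that $\Delta_s$ is positive throughout the confined phase. The window is wide for $U\gtrsim\Delta$, and $\Omega_+$ does not reproduce the observed saturation at large $U$.

## Appendix A: Properties of the Ising model

**Sharpness.** Björnberg and Grimmett [14] proved sharpness on $\mathbb Z^d$ and noted that it extends to other lattices. We obtain the version we need by the method of Ref. [15].

Choose units with $J=\xi$ and $h=1/\xi$. With time step $\varepsilon$, the model becomes a random-cluster model with cluster weight 2. Spatial edges have odds $2\varepsilon\xi$ and temporal edges have odds $\xi/\varepsilon$. Thus $\xi\,\partial_\xi\mathbb P(A)=\sum_e\mathrm{Cov}(1_A,\omega_e)$ for every event $A$. Let $\Lambda_n$ be the box of graph distance and time at most $n$. Let $\theta_n$ be the probability that the origin is connected to $\partial\Lambda_n$ in the wired measure on $\Lambda_{2n}$.

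Theorem 1.1 of Ref. [15] states that $\mathrm{Var}(1_A)\le\sum_e\delta_e\mathrm{Cov}(1_A,\omega_e)$ for a monotonic measure and an increasing event $A$. Here $\delta_e$ is the probability that a given decision tree for $A$ queries $e$. Apply this to the trees that explore the clusters of $\partial\Lambda_k$, and average over $k=1,\dots,n$. An edge is queried only if one of its ends is connected to $\partial\Lambda_k$. By transitivity and comparison with wired boxes, the averaged $\delta_e$ is at most $(C/n)\sum_{k<n}\theta_k$. Since $1-\theta_n\ge1-\theta_1$, we obtain
$$\partial_\xi\theta_n\ge c\,n\,\theta_n\Big/\sum_{k<n}\theta_k ,$$
with $c$ independent of $\varepsilon$ and locally uniform in $\xi$.

This inequality survives the limit $\varepsilon\to0$. By Lemma 3.1 of Ref. [15], it implies a threshold $r_c$ below which $\theta_n$ decays exponentially and above which the spontaneous magnetization $\lim_n\theta_n$ is positive. Comparison with independent percolation gives $r_c>0$. Comparison with a single chain [16] gives $r_c\le1$.

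**Proof of Lemma 1(i).** Expression (3) is the largest probability that a point at time $T$ is connected to the wired slice at time $0$. Let $M(t)$ be the supremum of this connection probability over all points with times in $[t,T]$.

A connected point reaches the boundary of the box of radius $2n$ around it. Given the exterior of the box, this has probability at most $\theta_n$. Some boundary point must also reach time $0$ outside the box. The boundary is covered by $O(n^2)$ time segments of unit length. By the FKG inequality, a segment is connected to time $0$ with probability at most a constant times that of its endpoint. Hence
$$M(t)\le Cn^2\theta_n\,M(t-2n).$$
Choose $n$ such that $Cn^2\theta_n\le1/e$ at $r_0$. Then $\gamma^I\ge1/(2n)$ on every torus that contains the box. Monotonicity in $J$ and rescaling give the claim.

**Proof of Lemma 1(ii).** Consider two Ising systems whose couplings satisfy $|J'_e|\le J_e$. For products of spins $A$ and $B$, the Ginibre–Lebowitz inequality [17] states that
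$$\langle AB\rangle-\langle AB\rangle'\ge|\langle A\rangle\langle B\rangle'-\langle A\rangle'\langle B\rangle| .$$
It extends to the quantum model by time discretization. Fix a vertex $0$ and put $G_i=\langle\tau_0\tau_i\rangle$ and $u_i=\langle\tau_0\tau_i\rangle'/G_i$. Take $A=\tau_0\tau_i$ and $B=\tau_0\tau_j$. For either sign $\eta_{ij}$, after flipping one spin of the primed system if necessary, we get
$$\langle\tau_i\tau_j\rangle-\eta_{ij}\langle\tau_i\tau_j\rangle'\ge G_iG_j\,|u_i-\eta_{ij}u_j|.\tag{A1}$$

First compare plus boundary conditions with free ones, the latter being primed. The ground state energy density is concave in $J$ and does not depend on the boundary condition. So the left side of (A1) vanishes on all bonds for almost every $J$. For these $J$ we have $u\equiv1$, and the free correlations equal the plus correlations. The latter are at least the squared magnetization. By monotonicity, $m(r)>0$ for all $r>r_c$.

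Next compare the sectors $1$ and $\eta$ on the torus, following the surface-tension argument of Ref. [18]. By the Hellmann–Feynman theorem, $\partial_J\epsilon_\eta$ is the sum of the left side of (A1) over all bonds. Take a cycle through $0$ with $\prod\eta=-1$. Since $u_0=1$, the triangle inequality gives
$$\sum_{ij\in\text{cycle}}\big(\langle\tau_i\tau_j\rangle-\eta_{ij}\langle\tau_i\tau_j\rangle'\big)\ge2\min_{i\in\text{cycle}}G_i^2 .\tag{A2}$$
The boundaries of the plaquette balls of radii $0,\dots,d-1$ around one charge give $d$ such cycles with no common bond. Correlations on the torus dominate those in free boxes, so $\liminf_LG_i\ge m^2$. Integration over $J$ and Fatou's lemma finish the proof. ∎

## Appendix B: Comparison at strong drive

We use the following criterion [19]. Let two point processes have positive densities $\rho$ and $\rho'$ with respect to a finite Poisson process. If
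$$\frac{\rho(B+y)}{\rho(B)}\ge\frac{\rho'(B'+y)}{\rho'(B')}\quad\text{whenever }B\supseteq B',\tag{B1}$$
then the first process stochastically dominates the second.

*Proof of Proposition 1.* Let $\mathsf E_s$ set $e_s$ to $1$, and let $\mathsf F_s$ set $e_s$ to $0$, whatever its previous value. Conjugation with $(b_\Delta/2\Omega)^{\sum_se_s}$ turns $-H_\eta$ into
$$\sum_s\big(b_\Delta\Pi^\eta_s\mathsf E_s+a_\Delta\mathsf F_s-a_\Delta\big)+h\sum_ln_sn_{s'}(\tau_l^x-1).$$
Evolve for a time $T$, starting with all sites occupied and with uniform spins, and sum over final states. Up to a factor independent of $\eta$, the Dyson series equals $\mathbb E\,Z_\eta(B,K)$, with the following definitions.

- $B$ and $R$ are independent Poisson processes on the time lines of the sites, with rates $b_\Delta$ and $a_\Delta$. A site is empty when its latest mark belongs to $B$.
- The flip rates are $K_l(t)=h\,n_s(t)n_{s'}(t)$. They depend on $(B,R)$ and decrease when a point is added to $B$.
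- $Z_\eta(B,K)$ is the probability that independent spins, flipping at rates $K$, are aligned at every point of $B$.

For fixed $(B,K)$, conditioning on alignment with $\eta=1$ gives a ferromagnetic Ising measure. It has infinite couplings at $B$, and temporal couplings that decrease with $K$. This has three consequences.

1. Its correlations increase with $B$ and decrease with $K$, by Griffiths' inequality.
2. The ratio $Z_\eta/Z_1$ decreases with $B$ and increases with $K$. Indeed, the derivative of its logarithm with respect to any coupling is $\eta\langle\tau\tau\rangle_\eta-\langle\tau\tau\rangle_1\le0$. Infinite couplings follow by a limit.
3. $Z_1$ decreases with $K$. To see this, expand each $\Pi_s$. Every spin line then contributes either $0$ or $\exp(-2\int_AK_l\,dt)$ for some set of times $A$.

Now tilt the law of $(B,R)$ by $Z_1$, and condition on $R$. Write $K=K(B,R)$. By facts 3 and 1, for $B'\subseteq B$,
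$$\frac{Z_1(B+y,K(B+y,R))}{Z_1(B,K)}\ge\frac{Z_1(B+y,K)}{Z_1(B,K)}=\langle\Pi_y\rangle_{B,K}\ge\langle\Pi_y\rangle_{B',h}=\frac{Z_1(B'+y,h)}{Z_1(B',h)}.$$
The same expansion for $H^I_\eta(b_\Delta/4,h)$ gives $\mathbb E\,Z_\eta(B,h)$. By (B1), for every $R$, the tilted law of $B$ dominates its Ising counterpart. Fact 2 then yields
$$\frac{\mathbb E\,Z_\eta(B,K)}{\mathbb E\,Z_1(B,K)}\le\frac{\mathbb E\,Z_\eta(B,h)}{\mathbb E\,Z_1(B,h)} .$$
The boundary vectors overlap the positive ground states. As $T\to\infty$, the two sides therefore decay at the rates $E_\eta-E_1$ and $\epsilon_\eta$, which proves the first claim. The second claim follows in the same way from fact 1, applied to $\tau_l\tau_{l'}$ at time $T/2$. ∎

## Appendix C: Gaps within a sector

### 1. A coupling criterion

Fix a function $w>0$ on configurations, and define probability distributions $P_T^x(y)\propto w(y)\langle y|e^{-TH_\eta}|x\rangle$. Suppose that
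$$\|P_T^x-P_T^{x'}\|_{\rm TV}\le Ce^{-\gamma T}\quad\text{for all }x,x',\tag{C1}$$
where $C$ may depend on everything except $T$. Then the gap $\Gamma$ of $H_\eta$ is at least $\gamma$.

To see this, let $\phi$ be a first excited state. The mean of $\phi/w$ under $P_T^x$ is
$$e^{-\Gamma T}\Big[\frac{\phi(x)}{\psi_\eta(x)\langle w|\psi_\eta\rangle}+o(1)\Big].$$
Since $\phi/\psi_\eta$ is not constant, (C1) forces $\Gamma\ge\gamma$.

### 2. Weak blockade: proof of Proposition 2

Up to a constant, $H_\eta=H^+_\eta+U\sum_{\langle s,s'\rangle}e_se_{s'}$, where
$$H_\eta^+=\delta\sum_se_s-h\sum_ln_sn_{s'}(1+\tau_l^x)-2\Omega\sum_s\Pi_s^\eta\sigma_s^x .$$
We first compare $H_\eta$ with $H_1^+$, and then $H_1^+$ with the Ising model.

**Step 1: cluster representation.** Let $T=N\varepsilon$ with $2\varepsilon\Omega<1$, and take vertices $(l,j)$ for $0\le j\le N$. A configuration $\omega$ consists of bits $e_{s,j}$ and $z_{l,j}$ with $e_{s,j}z_{l,j}=0$ whenever $l$ is a link of $s$. The value $e_{s,j}=1$ joins the three vertices $(l,j)$ at $s$. The value $z_{l,j}=0$ joins $(l,j-1)$ to $(l,j)$, and $z_{l,j}=1$ is a *cut*. Let $k(\omega)$ count the clusters that miss level $0$, and set
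$$W(\omega)=2^{k(\omega)}\prod_{s,\,j\ge1}(2\varepsilon\Omega)^{|e_{s,j}-e_{s,j-1}|}e^{-\varepsilon\delta e_{s,j}}\prod_{l,\,j\ge1}(\varepsilon h)^{z_{l,j}} .$$
Summing over spins in the Trotter expansion of $e^{-TH_\eta}|x\rangle$ gives a measure $\mu^x\propto W\chi_x$, with $e_{\cdot,0}$ fixed by $x$. The factor $\chi_x$ is $\exp(-\varepsilon U\sum e_{s,j}e_{s',j})$ times the indicator that the spin constraints can be satisfied, given $\eta$ and the initial spins. Let $\nu\propto W$ with $e_{\cdot,0}\equiv1$. This measure represents $H_1^+$, started with all sites empty and all spins plus.

Order configurations by increasing $e$ and decreasing $z$. The allowed configurations form a lattice. The function $k$ is supermodular and the temporal coupling of the $e$'s is ferromagnetic, so
$$W(\omega\vee\omega')W(\omega\wedge\omega')\ge W(\omega)W(\omega').$$
The factor $\chi_x$ is decreasing. By Holley's inequality [20], $\nu$ dominates $\mu^x$. This remains true after conditioning the two measures on ordered values of any set of bits.

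**Step 2: coupling.** We adapt the argument of Ref. [11]. Say that $z_{l,j}$ *touches* $(l,j-1)$ and $(l,j)$, and that $e_{s,j}$ touches these vertices for all three links at $s$. Sample $\mu^x$, $\mu^{x'}$ and $\nu$ bit by bit, keeping the first two samples below the third. Reveal every bit that touches the cluster $\mathcal C$ of level $0$ in the $\nu$-sample.

When this process stops, no sample has a connection that leaves $\mathcal C$. If a revealed $e_{s,j}$ equals $1$ in the $\nu$-sample, all six of its vertices lie in $\mathcal C$, so every bit that interacts with it is revealed. If $z_{l,j}$ is revealed, so are the two bits $e_{s,j}$ that it constrains. Thus revealed bits interact with unrevealed ones only through values $e_{s,j}=0$ that are common to all samples. The factor $2^k$ and the indicator in $\chi_x$ factorize between $\mathcal C$ and its complement.

The remaining bits and spins therefore have the same law under $\mu^x$ and $\mu^{x'}$, and we choose them equal. If $\mathcal C$ misses level $N$, the final states agree. With $w=1$ and $\varepsilon\to0$,
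$$\|P_T^x-P_T^{x'}\|_{\rm TV}\le\sum_l\nu\big[(l,T)\leftrightarrow\text{time }0\big]\le C\sum_lM_l(T+2),\tag{C2}$$
where
$$M_l(T)=\frac{\langle o|\tau_le^{-TH_1^+}|+\rangle}{\langle o|e^{-TH_1^+}|+\rangle}$$
and all sites are occupied in $|o\rangle$ and $|+\rangle$.

To obtain the last inequality in (C2), attach two slabs of unit duration that contain no cuts. All sites become empty in the initial slab, and all empty sites refill in the final slab. This preserves the connection and multiplies the weight by at least a constant independent of $T$. The two normalizations have the same exponential growth rate, so their ratio is bounded.

**Step 3: comparison of the cuts.** Expand $e^{-TH_1^+}$ in the terms $h\,n_sn_{s'}(1+\tau_l^x)$. The set $D$ of cuts has density proportional to $h^{|D|}Y(D)$, where $Y(D)$ is a sum over spins that are constant between cuts. The cuts on the three links of a site divide its time line into windows, and the site is occupied at the ends of each window. A window of length $t$ contributes $1$ if the site is not aligned. Otherwise it contributes
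$$f(t)=qe^{b_\delta t}+(1-q)e^{-a_\delta t}.$$
This function satisfies
$$1\le f(t)\le e^{b_\delta t},\qquad f(t)f(t')\ge qf(t+t').\tag{C3}$$
The bound $f\ge1$ is Jensen's inequality. For the last bound, put $u=e^{-(a_\delta+b_\delta)t}$ and $v=e^{-(a_\delta+b_\delta)t'}$. The difference of its two sides is $e^{b_\delta(t+t')}(1-q)[q(u+v-uv)+(1-q)uv]\ge0$.

Given $D$, the spins thus form a ferromagnet. Its couplings are at most those of the Ising model with $J=b_\delta/4$, whose weight $Y^I$ has $e^{b_\delta t}$ in place of $f(t)$.

Let $P_{D+y}$ be the probability that the spin does not jump at an added cut $y$. This cut splits two windows, so (C3) gives $Y(D+y)P_{D+y}\ge q^2Y(D)$. For the Ising model, $Y^I(D'+y)P^I_{D'+y}=Y^I(D')$. Griffiths' inequality gives $P_{D+y}\le P^I_{D'+y}$ for $D'\subseteq D$. Therefore
$$h\,\frac{Y(D+y)}{Y(D)}\ge q^2h\,\frac{Y^I(D'+y)}{Y^I(D')} .$$
By (B1), $D$ dominates the cuts of $H_1^I(b_\delta/4,q^2h)$. Additional cuts and weaker couplings both lower the magnetization. So $M_l(T)$ is at most expression (3) for this Ising model, and Eqs. (C1) and (C2) complete the proof. ∎

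### 3. Arbitrary blockade: proof of Proposition 3

**Step 1: transition rates.** Set
$$\bar a=\tfrac12\big(\Delta+\sqrt{\Delta^2-32\Omega^2}\big),\qquad\bar b=4\Omega^2/\bar a ,$$
so that $\bar a+2\bar b=\Delta$. Define $G\ge1$ by $h(G-G^{-1})=2\bar b$. Then $h(1-G^{-1})=2\bar b/(1+G)\le\bar b$.

We claim that the flow $\partial_t\varphi=-H_\eta\varphi$ on positive functions preserves the following inequalities.

- (I) $\varphi(y)\le G\varphi(x)$, if $y$ arises from $x$ by flipping an active link.
- (II) $\varphi(y)\le(\bar b/2\Omega)\varphi(x)$, if $y$ arises from $x$ by emptying an aligned site.

These inequalities define a polyhedral cone. It suffices to show that $\partial_t\log[\varphi(y)/\varphi(x)]\le0$ whenever one of them is tight and all the others hold. An off-diagonal move $x\to x'$ contributes its amplitude times $\varphi(x')/\varphi(x)$ to $\partial_t\log\varphi(x)$. Each move that is not listed below is available at both $x$ and $y$, and maps $(x,y)$ to a pair of the same type. By tightness, its net contribution is nonpositive.

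For (I), the flip of the link itself contributes $h(G^{-1}-G)=-2\bar b$. Emptying either end of the link contributes at most $\bar b$, by (II). The diagonal terms cancel, so the total is nonpositive.

For (II), the detuning contributes $-\Delta$, and the moves at the site itself contribute $\bar a-\bar b$. At most three links are active in $x$ but not in $y$. Together with its diagonal term, each contributes at most $h(1-G^{-1})\le\bar b$, by (I). The total is at most $-\Delta+\bar a+2\bar b=0$.

The function $(\bar b/2\Omega)^{\sum_se_s}$ satisfies (I) and (II). Letting $t\to\infty$ shows that $\psi_\eta$ does too. In the ground state process of $H_\eta$, each site therefore empties at rate at most $\bar b$ and refills at rate at least $\bar a$.

**Step 2: two copies.** Run independent copies of this process from $x$ and $x'$, in the spirit of Ref. [10]. This corresponds to $w=\psi_\eta$ in (C1). A *stretch* is a maximal time interval during which a link is active in both copies. Over a stretch of length $t$, each spin has the transition kernel $(1\pm e^{-Ut})/2$.

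Split the product of the two kernels into the constant $(1-e^{-Ut})^2/4$ and a nonnegative remainder. Call the stretch *closed* or *open* according to which term is chosen. Given the empty intervals and the spins at the ends of the stretches, the stretches are open independently, each with probability at most $\operatorname{sech}^2(Ut/2)$.

Join two empty intervals, from either copy, if they share a link and either overlap in time or bound an open stretch. Treat the slices at times $0$ and $T$ as two further nodes. The path weight factorizes over the resulting clusters. If the two slices are not connected, exchanging the copies on the cluster of time $T$ is a weight-preserving involution that swaps the final states. The left side of (C1) is therefore at most the probability that the slices are connected.

**Step 3: path counting.** By Step 1, we can realize the empty intervals inside distinct intervals of a Poisson process. These start at rate $2\bar b$ on each site and have independent exponential lengths of rate $\bar a$. Enlarging the intervals only increases our bounds on the joining probabilities.

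Fix an interval of length $\ell$, and integrate the joining probability over the site and position of an interval of length $\ell'$. Overlaps on the four available sites contribute $4(\ell+\ell')$. Open stretches contribute at most $6\cdot2\cdot2/U$, since there are six choices of link and site, two time directions, and $\int_0^\infty\operatorname{sech}^2(Ut/2)\,dt=2/U$. By the Mecke formula, the expected number of self-avoiding chains is controlled by powers of
$$(\mathcal Mv)(\ell)=2\bar b\int_0^\infty\Big[4(\ell+\ell')+\frac{24}U\Big]v(\ell')\,\bar ae^{-\bar a\ell'}d\ell' .$$
This operator is self-adjoint on $L^2(\bar ae^{-\bar a\ell}d\ell)$, and its range is spanned by $1$ and $\ell$. With $A=4/\bar a+12/U$, its norm is
$$2\bar b\Big(A+\sqrt{A^2+16/\bar a^2}\Big)\le\bar b\Big[\frac{8(1+\sqrt2)}{\bar a}+\frac{48}U\Big].$$

Lowering $\Omega$ decreases $\bar b$ and increases $\bar a$, so it suffices to treat the largest drive. Set $\Delta=1$, $\zeta=U/(U+2)$ and $\Omega^2=\zeta/100$. Concavity gives $1-0.088\zeta\le\bar a\le1$. Hence
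$$\|\mathcal M\|\le\frac{0.773\,\zeta+0.96\,(1-\zeta)}{\bar a^2}\le\frac{0.96-0.187\zeta}{1-0.176\zeta}\le0.96 .$$

Now give each interval and each stretch of length $t$ an extra factor $e^{\gamma t}$. By continuity, the norm stays below $1$ for some $\gamma>0$ that depends only on $U$ and $\Delta$. A chain that connects the two slices has total length at least $T$. Summing the geometric series bounds the probability of such a chain by $C_Le^{-\gamma T}$. Criterion (C1) then gives a gap of at least $\gamma$. ∎
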